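# Electrophoretic Mobility in the Thin Double Layer Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the velocity of a charged rigid particle in the standard electrokinetic model as the Debye length $\lambda$ tends to zero. For every Lipschitz particle, every electrolyte and every fixed surface potential, we show that it converges to Smoluchowski's value. For smooth particles of arbitrary shape in a symmetric electrolyte, we prove the Dukhin–O'Brien surface conduction formula with error $O(\lambda|\ln\lambda|^2)$, uniformly over all surface potentials. This determines the scale at which Smoluchowski's formula breaks down, and proves that the mobility of every smooth particle is non-monotone in the surface potential.

## 1 Introduction

Let $D$ be a rigid particle with surface potential $\zeta$, suspended in an electrolyte of Debye length $\lambda$. Let $u_D$ be the velocity it acquires in a weak uniform electric field $E$. Smoluchowski's formula of 1903 [20] asserts that, in suitable units, $u_D=\zeta E$ when $\lambda$ is small, and Morrison [13] argued that this is independent of the shape of $D$. The formula is the usual way to convert a measured mobility into a surface potential. Its derivations treat the double layer as locally flat, and computations show that it fails badly for highly charged particles [16]. Our aim is to prove the formula, allowing edges, corners and rough surfaces, and to prove what replaces it when the charge is large.

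We work with the standard electrokinetic model of O'Brien and White [16]. Let $D\subset\mathbb R^3$ be a bounded Lipschitz domain such that $\Omega=\mathbb R^3\setminus\overline D$ is connected. Let $\Gamma=\partial D$, and let $\nu$ be the unit normal pointing into $\Omega$. The electrolyte has finitely many species, with valences $z_i$, bulk concentrations $c_i>0$ and drag coefficients $\alpha_i>0$, where $\sum c_iz_i=0$ and $\sum c_iz_i^2=1$. The equilibrium potential solves the Poisson–Boltzmann equation
$$\lambda^2\Delta\psi=f(\psi):=-\sum_i c_iz_ie^{-z_i\psi}\ \text{ in }\Omega,\qquad \psi=\zeta\ \text{ on }\Gamma,\qquad \psi\to0\ \text{ at }\infty. \tag{1.1}$$
Put $n_i=e^{-z_i\psi}$ and $m_i=n_i-1$. The linear response to $E$ consists of electrochemical potentials $\mu_i$, a fluid velocity $u$, a pressure $\pi$ and a rigid motion $u_D=U+\omega\times x$, such that
$$\begin{cases}
\operatorname{div}\big(n_i[\nabla\mu_i-\alpha_i(u-u_D)]\big)=0 &\text{in }\Omega,\\
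-\Delta u+\nabla\pi=-\lambda^{-2}\sum_i c_im_i\nabla\mu_i,\qquad \operatorname{div}u=0&\text{in }\Omega,\\
\partial_\nu\mu_i=0,\qquad u=u_D&\text{on }\Gamma,\\
\mu_i+z_iE\cdot x\to0,\qquad u\to0&\text{at }\infty.
\end{cases}\tag{1.2}$$
The particle is free. Since it is neutral together with its ionic cloud, this means that the force and torque exerted by $(u,\pi)$ across large spheres tend to zero. The problem has a unique weak solution (Section 3).

**Theorem 1.1** (Lipschitz particles). *Let $D$ be Lipschitz, and fix the electrolyte and $\zeta\in\mathbb R$. Then $U\to\zeta E$ and $\omega\to0$ as $\lambda\to0$.*

The second result concerns a symmetric electrolyte, $z_\pm=\pm1$ and $c_\pm=\frac12$, with arbitrary $\alpha_\pm$. Exchanging the species reduces negative $\zeta$ to positive $\zeta$. For $\zeta\ge0$ set
$$b=2(1+2\alpha_-)\,\lambda\,(e^{\zeta/2}-1),\qquad A=2\ln\frac{1+e^{\zeta/2}}2 .\tag{1.3}$$
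Up to normalization, $b$ is the Dukhin number. For smooth $\Gamma$, let $H_b$ solve
$$\Delta H_b=0\ \text{ in }\Omega,\qquad \partial_\nu H_b+b\,\Delta_\Gamma H_b=0\ \text{ on }\Gamma,\qquad H_b-E\cdot x\to0\ \text{ at }\infty.\tag{1.4}$$
Let $\mathcal S_bE$ be the rigid motion of a force-free and torque-free particle $D$ in a Stokes fluid that slips along $\Gamma$ with velocity $-\nabla_\Gamma H_b$. We measure rigid motions by $|U+\omega\times x|=|U|+|\omega|$.

**Theorem 1.2** (Arbitrary surface potential). *Let $\Gamma$ be $C^\infty$ and let the electrolyte be symmetric. There are $C$ and $\lambda_0>0$, depending only on $D$ and $\alpha_\pm$, such that for $0<\lambda<\lambda_0$ and all $\zeta\ge0$,*
$$\big|u_D-A\,\mathcal S_bE-(\zeta-A)E\big|\le C\,\lambda|\ln\lambda|^2\,|E|.\tag{1.5}$$

For the unit ball, (1.5) reads
$$U=\Big(\zeta-\frac{b}{1+b}\,A\Big)E+O(\lambda|\ln\lambda|^2)\,|E|.\tag{1.6}$$
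Henry's solution for a weakly charged ball [9] has a correction of relative order $\lambda$, so a higher power of $\lambda$ is not to be expected.

Section 7 draws three consequences for every smooth shape. Smoluchowski's formula is asymptotically correct when $\lambda e^{\zeta/2}\to0$ and incorrect when $\lambda e^{\zeta/2}\to\infty$. The largest mobility is of order $|\ln\lambda|$. As $\zeta\to\infty$, the mobility falls back to within $O(\lambda|\ln\lambda|^2)$ of $2\ln2$.

We turn to earlier work. Discussions of Smoluchowski's formula for general shapes may be found in [13, 21, 12]. The usual justification requires the radii of curvature of $\Gamma$ to be much larger than $\lambda$, which no particle with an edge satisfies. The mobility of a ball was computed numerically in [23, 16], and [16] exhibits its maximum as a function of $\zeta$. The explanation by surface conduction is due to Bikerman [5] and to Dukhin and Derjaguin [7]. Thin layer equations were derived by O'Brien and Hunter [15] for the ball, by O'Brien [14] for general shapes, and by Schnitzer and Yariv [19] beyond weak fields. The right side of (1.6) is the leading term in the formula of Ohshima, Healy and White [18], and the limit $2\ln 2$ for a ball is discussed in [17]. The asymptotic formulas are therefore not ours. Their derivations are formal.

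On the rigorous side, Allaire, Mikelić and Piatnitski [3] proved well-posedness and homogenization for the linearized system in periodic porous media. Boundary layer asymptotics for the equilibrium equation were obtained in [2], and an existence theory for a time-dependent model of electrophoresis in [4]. We know of no earlier proof that the mobility defined by (1.1)–(1.2) converges as $\lambda\to0$, even for a ball. What is new here is that convergence, its validity for Lipschitz shapes, and an error bound with no restriction on $\zeta$.

Both proofs use duality. As in Teubner [21], we test the Stokes equation against the flow $w$ of the same particle dragged by a given force and torque. This expresses $u_D$ as an integral over the double layer. For a Lipschitz particle, the energy estimate leaves an error as large as the main term. The $L^2$ boundary estimates of [10, 8] show that the relative velocity of $w$ is asymptotically tangential in the layer. A tangential field in a thin layer is almost orthogonal to gradients, and this supplies the missing $o(1)$ (Section 4). Duality against a solution with square integrable nontangential gradient, combined with distance weights and tangential integration by parts, was used by Kenig, Lin and Shen [11, Sections 5–6] for Neumann problems in homogenization.

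For large $\zeta$, the counterion concentration grows like $\lambda^2/\operatorname{dist}(x,\Gamma)^2$ down to the distance $\lambda e^{-\zeta/2}$, which may be arbitrarily small. We do not expand in this second scale. We keep the exact flat profile, measure errors in norms weighted by $n_\pm$, and complete every tangential flux to a divergence-free field (Sections 5 and 6). The estimates in the layer that this requires are proved in Section 8.

Throughout, $\delta(x)=\operatorname{dist}(x,\Gamma)$, $0<\lambda<\frac12$ and $|E|=1$. We write $\gamma=e^{-c\delta/\lambda}$, where $c>0$ may decrease from line to line, so that positive powers of $\delta/\lambda$ can be absorbed in $\gamma$. Constants never depend on $\lambda$. In Sections 5–8 they do not depend on $\zeta$ either.

## 2 Boundary regularity estimates

Let $\dot H^1(\Omega)=\{\eta\in L^6(\Omega):\nabla\eta\in L^2(\Omega)\}$. Restrictions of $C_c^\infty(\mathbb R^3)$ functions are dense in this space, and $\|\eta\|_{L^2(\Gamma)}\le C\|\nabla\eta\|_{L^2(\Omega)}$. Let $\mathcal R$ be the space of rigid motions, and let $\mathcal V$ consist of the divergence-free fields $v\in\dot H^1(\mathbb R^3)$ that agree in $D$ with some $v_D\in\mathcal R$. We write $\hat v=v-v_D$. Since $\hat v=0$ on $\Gamma$ and $|v_D|\le C\|\nabla v\|_{L^2}$, the Hardy and Sobolev inequalities give
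$$\|\delta^{-1}(1+\delta)^{-2}\hat v\|_{L^2(\Omega)}+\|\nabla\hat v\|_{L^2(\{\delta<1\})}\le C\|\nabla v\|_{L^2(\mathbb R^3)}.\tag{2.1}$$

We use two auxiliary functions. The first is the harmonic function $h$ in $\Omega$ with $\partial_\nu h=0$ on $\Gamma$ and $h-E\cdot x\in\dot H^1(\Omega)$. Its flux through $\Gamma$ vanishes, so $h-E\cdot x=O(|x|^{-2})$. For the second, fix a linear functional $F$ on $\mathcal R$ of norm one, and define $w\in\mathcal V$ by
$$\int_{\mathbb R^3}\nabla w:\nabla v=F(v_D)\qquad\text{for all }v\in\mathcal V.\tag{2.2}$$
Then $-\Delta w+\nabla q=0$ in $\Omega$ for some $q\in L^2(\Omega)$, and $|\nabla w|+|q|=O(|x|^{-2})$ at infinity.

For $Q\in\Gamma$, let $(G)^*(Q)$ be the supremum of $|G(x)|$ over $x\in\Omega$ with $|x-Q|<C_0\delta(x)$ and $\delta(x)<1$. Different large apertures $C_0$ give comparable $L^2$ norms. We use the same notation in other Lipschitz domains. Part (a) of the next theorem is due to Jerison and Kenig [10], and part (b) to Fabes, Kenig and Verchota [8].

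**Theorem 2.1.** *Let $O\subset\mathbb R^3$ be a bounded Lipschitz domain with connected boundary.*

*(a) If $v\in H^1(O)$ is harmonic and its normal derivative is in $L^2(\partial O)$, then $(\nabla v)^*\in L^2(\partial O)$.*

*(b) If $(v,q)\in H^1(O)\times L^2(O)$ solves the homogeneous Stokes system and $v|_{\partial O}\in H^1(\partial O)$, then $(\nabla v)^*,(q)^*\in L^2(\partial O)$.*

*In both cases $\nabla v$ and $q$ have nontangential limits a.e. The limit of $\nabla v$ agrees with the normal derivative in (a), and with the tangential derivatives of the trace in (b).*

**Lemma 2.2.** *The functions $(\nabla h)^*$, $(\nabla w)^*$ and $(q)^*$ belong to $L^2(\Gamma)$. Almost everywhere on $\Gamma$ we have $\nabla h\cdot\nu=0$ and $\nabla\hat w=\tau\otimes\nu$, where $\tau=\partial_\nu\hat w$ is tangential. Moreover,*
$$F(r)=-\int_\Gamma(\tau-q\nu)\cdot r\,d\sigma\quad(r\in\mathcal R),\qquad F(E)=-\int_\Gamma\tau\cdot\nabla h\,d\sigma.\tag{2.3}$$

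*Proof.* In local coordinates $x=(\bar x,x_3)$, the fluid lies above a Lipschitz graph $x_3=\varphi(\bar x)$. Put
$$O_\rho=\{|\bar x|<\rho,\ 0<x_3-\varphi(\bar x)<\rho\}.$$
By Fubini's theorem, for a.e. small $\rho$ both $\nabla h$ and $\nabla w$ are square integrable on $\partial O_\rho\setminus\Gamma$. Theorem 2.1 applies in such $O_\rho$ and gives the first assertion. The tangential derivatives of $\hat w$ vanish on $\Gamma$, and $\tau\cdot\nu=\operatorname{div}\hat w=0$.

Let $T=\nabla w+(\nabla w)^t-qI$, so that $T\nu=\tau-q\nu$ on $\Gamma$. Let $\Gamma_l\subset\Omega$ be the smooth approximating surfaces of [22, Theorem 1.12]. They are parametrized by maps on $\Gamma$ that converge nontangentially to the identity, and their normals and Jacobians converge boundedly a.e. Test (2.2) with a compactly supported field equal to $r$ near $\overline D$. For large $l$ this gives $F(r)=-\int_{\Gamma_l}T\nu\cdot r$, and the first identity follows by dominated convergence.

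For the second, the field
$$X=T(\nabla h-E)-2(\nabla^2h)\hat w$$
is divergence-free in $\Omega$ and is $O(|x|^{-3})$ at infinity. Its flux through $\Gamma_l$ is therefore zero. In a nontangential region, $|\hat w|\le C\delta(\nabla\hat w)^*$. By interior estimates, $\delta|\nabla^2h|$ is bounded there by $C(\nabla h)^*$, and it tends to zero at every point where $\nabla h$ has a nontangential limit. Hence the flux of $(\nabla^2h)\hat w$ tends to zero, and $\int_\Gamma(\tau-q\nu)\cdot(\nabla h-E)\,d\sigma=0$. Now use $\nabla h\cdot\nu=0$ and the first identity. ∎

## 3 The electrokinetic system

Ions of both signs are present, so $f'\ge\kappa^2$ for some $\kappa>0$. Convex minimization gives a unique solution of (1.1), and it lies between $0$ and $\zeta$. Comparing it in $B(x,\delta(x))$ with a radial solution of $\lambda^2\Delta v=\kappa^2v$, we obtain
$$|\psi|+\sum_i|m_i|\le C_\zeta\,\gamma.\tag{3.1}$$

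A weak solution of (1.2) consists of $\mu_i\in-z_iE\cdot x+\dot H^1(\Omega)$ and $u\in\mathcal V$ such that
$$\int_\Omega(n_i\nabla\mu_i-\alpha_im_i\hat u)\cdot\nabla\eta=0,\qquad \lambda^2\int_{\mathbb R^3}\nabla u:\nabla v+\sum_ic_i\int_\Omega m_i\nabla\mu_i\cdot\hat v=0\tag{3.2}$$
for all $\eta\in C_c^\infty(\mathbb R^3)$ and $v\in\mathcal V$. In the first equation $n_i\hat u$ has been replaced by $m_i\hat u$, which is allowed because $\int\hat u\cdot\nabla\eta=0$. In the second, the test fields with $v_D\ne0$ express the force and torque conditions. Taking $v=w$ gives
$$F(u_D)=-\lambda^{-2}\sum_ic_i\int_\Omega m_i\nabla\mu_i\cdot\hat w.\tag{3.3}$$

Write $\|\eta\|_i=(\int_\Omega n_i|\nabla\eta|^2)^{1/2}$. The cancellation in the next proof is the one used in [3].

**Lemma 3.1.** *Problem (3.2) has a unique solution. Let $\tilde\mu_i\in-z_iE\cdot x+\dot H^1(\Omega)$, and let $\tilde u\in\mathcal V$ vanish in $D$. Denote by $R_i(\eta)$ and $S(v)$ the left sides of (3.2) evaluated at $(\tilde\mu_i,\tilde u)$. If*
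$$|R_i(\eta)|\le\varepsilon\|\eta\|_i\qquad\text{and}\qquad|S(v)|\le\varepsilon\lambda\|\nabla v\|_{L^2}$$
*for all $i,\eta,v$, then $\sum_i\|\mu_i-\tilde\mu_i\|_i\le C\varepsilon$, where $C$ depends only on the $c_i$ and $\alpha_i$.*

*Proof.* Multiply the $i$-th ion equation by $c_i/\alpha_i$ and add all the equations. The unknowns $\theta_i=\mu_i+z_ih$ and $u$ are then governed by the bilinear form
$$\sum_i\frac{c_i}{\alpha_i}\int n_i\nabla\theta_i\cdot\nabla\eta_i+\lambda^2\int\nabla u:\nabla v+\sum_ic_i\int m_i\big(\nabla\theta_i\cdot\hat v-\hat u\cdot\nabla\eta_i\big).$$
For fixed $\lambda$ and $\zeta$, this form and the source terms are bounded, by (2.1) and (3.1). The last sum vanishes on the diagonal, so the Lax–Milgram theorem applies. Evaluating the form on the diagonal at $(\mu_i-\tilde\mu_i,u-\tilde u)$ gives the estimate. ∎

## 4 Lipschitz particles

In this section $\zeta$ is fixed, so each $n_i$ is bounded above and below. Let $\Psi$ be the bounded solution of $\Psi''=f(\Psi)$ on $(0,\infty)$ with $\Psi(0)=\zeta$. It decays exponentially, and
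$$\int_0^\infty t\,f(\Psi(t))\,dt=\int_0^\infty t\,\Psi''(t)\,dt=\zeta.\tag{4.1}$$
In a coordinate region $O_\rho$ we write $Q=(\bar x,\varphi(\bar x))$ and $x=Q+\lambda se_3$. Then $\delta(x)\ge c\lambda s$ and $dx=\lambda\,d\bar x\,ds=\lambda\nu_3\,d\sigma\,ds$.

**Lemma 4.1.** *For a.e. $Q$ and every $s>0$, as $\lambda\to0$,*
$$\psi(Q+\lambda se_3)\to\Psi(s\nu_3),\qquad \nabla h(Q+\lambda se_3)\to\nabla h(Q),\qquad \lambda^{-1}\hat w(Q+\lambda se_3)\to s\nu_3\,\tau(Q).$$
*The last two quantities are bounded by $(\nabla h)^*(Q)$ and $s(\nabla\hat w)^*(Q)$.*

*Proof.* The statements on $h$ and $\hat w$ follow from Lemma 2.2 by integrating along the vertical segment. Let $\varphi$ be differentiable at $\bar x$, and extend $\psi$ by $\zeta$ to $D$. The functions $\psi(Q+\lambda\,\cdot)$ are bounded, have bounded Laplacian in the rescaled domains, and are constant on the complements. They are therefore uniformly Hölder continuous. The rescaled domains converge to $\{X\cdot\nu>0\}$. Every locally uniform limit is thus a bounded solution of $\Delta v=f(v)$ in this half-space with boundary value $\zeta$. Since $f'\ge\kappa^2$, the maximum principle shows that $v=\Psi(X\cdot\nu)$. ∎

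The next lemma is a form of two-scale convergence in a boundary layer (cf. [1]).

**Lemma 4.2.** *Let the vector fields $G_\lambda$ vanish outside $O_\rho$. Suppose that $G_\lambda(Q+\lambda se_3)$ converges in $L^2(d\bar x\,ds)$ to a field $G(\bar x,s)$ with $G\cdot\nu(Q)=0$ a.e. Then*
$$\sup\Big\{\Big|\int_\Omega G_\lambda\cdot\nabla\theta\Big|:\ \theta\in\dot H^1(\Omega),\ \|\nabla\theta\|_{L^2}\le1\Big\}=o(\lambda^{1/2}).$$

*Proof.* Tangentiality means that $G=(\bar G,\nabla\varphi\cdot\bar G)$. Given $\varepsilon>0$, choose $K\in C_c^\infty(\{|\bar x|<\rho\}\times(0,\infty);\mathbb R^2)$ with $\|K-\bar G\|_{L^2}<\varepsilon$. For small $\lambda$, replacing $G_\lambda$ by $(K,\nabla\varphi\cdot K)$ changes the integral by at most $C\varepsilon\lambda^{1/2}$. With $\Theta(\bar x,t)=\theta(\bar x,\varphi(\bar x)+t)$, the new integral is
$$\iint K(\bar x,t/\lambda)\cdot\nabla_{\bar x}\Theta\,d\bar x\,dt=-\iint(\operatorname{div}_{\bar x}K)(\bar x,t/\lambda)\,\Theta\,d\bar x\,dt.$$
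The trace inequality bounds $\|\Theta(\cdot,t)\|_{L^2}$ uniformly in $t$, so this is at most $C_K\lambda$. ∎

*Proof of Theorem 1.1.* Lemma 2.2 gives $\|\gamma\nabla h\|_{L^2(\Omega)}\le C\lambda^{1/2}$. Apply Lemma 3.1 with $\tilde\mu_i=-z_ih$ and $\tilde u=0$. By (3.1) and (2.1),
$$|R_i(\eta)|=\Big|z_i\int m_i\nabla h\cdot\nabla\eta\Big|\le C\lambda^{1/2}\|\eta\|_i,\qquad |S(v)|\le C\int\gamma|\nabla h||\hat v|\le C\lambda^{3/2}\|\nabla v\|_{L^2}.$$
Thus $\theta_i=\mu_i+z_ih$ satisfies $\|\nabla\theta_i\|_{L^2}\le C\lambda^{1/2}$. Since $\sum c_iz_im_i=-f(\psi)$, formula (3.3) becomes
$$F(u_D)=-\lambda^{-2}\int_\Omega f(\psi)\,\nabla h\cdot\hat w-\lambda^{-2}\sum_ic_i\int_\Omega m_i\hat w\cdot\nabla\theta_i.\tag{4.2}$$

Take a partition of unity near $\Gamma$ subordinate to coordinate regions. The region away from $\Gamma$ contributes an exponentially small amount. Let $\xi$ be one member of the partition. By Lemma 4.1, (3.1) and dominated convergence, its contribution to the first term of (4.2) tends to
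$$-\int_\Gamma\xi\,\nabla h\cdot\tau\Big(\int_0^\infty f(\Psi(s\nu_3))\,s\nu_3^2\,ds\Big)d\sigma=-\zeta\int_\Gamma\xi\,\nabla h\cdot\tau\,d\sigma,$$
where we used (4.1). By (2.3), the first term therefore tends to $\zeta F(E)$.

For the second term put $G_\lambda=\lambda^{-1}\xi m_i\hat w$. By dominated convergence again, its rescaling converges in $L^2$ to
$$\xi(Q)\big(e^{-z_i\Psi(s\nu_3)}-1\big)s\nu_3\,\tau(Q),$$
which is tangential. Lemma 4.2 shows that the second term is $\lambda^{-1}\cdot o(\lambda^{1/2})\cdot O(\lambda^{1/2})=o(1)$. Hence $F(u_D)\to F(\zeta E)$ for every $F$. ∎

## 5 Highly charged particles, part I

From now on $\Gamma$ is smooth, the electrolyte is symmetric, $\zeta>0$, $\lambda$ is small, and $L=|\ln\lambda|$. Thus $n_+\le1\le n_-$. In this section we construct an approximate solution of (3.2).

Fix $\delta_0<\frac13$ so that $x=Q+y\nu(Q)$ gives coordinates on $\{\delta<3\delta_0\}$. Then $dx=J\,d\sigma\,dy$, where $J=\det(I+y\nabla_\Gamma\nu)=1+O(y)$. Functions on $\Gamma$ are extended to be constant along normals, and functions of $y$ are regarded on $\Omega$ as functions of $\delta$. Let $\chi(y)$ be a smooth cutoff equal to $1$ for $y\le\delta_0$ and to $0$ for $y\ge2\delta_0$.

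*The flat layer.* Let $p(y)=\coth\frac{y+\ell}{2\lambda}$, with $\ell>0$ chosen so that $p(0)=e^{\zeta/2}$. Then $2\ln p$ is the Gouy–Chapman solution of (1.1) on a half-line, and
$$p'=-\frac{p^2-1}{2\lambda},\qquad 0<p-1\le\frac{2\lambda}{y}\,e^{-y/(2\lambda)}.\tag{5.1}$$
Define
$$N_\pm=p^{\mp2},\qquad M_\pm=N_\pm-1,\qquad V_\pm(y)=\frac1\lambda\int_0^y(p^{\mp1}-1)\,dt.$$
Differentiation, the substitution $dy=-2\lambda\,dp/(p^2-1)$, and integration by parts give
$$2\lambda^2V_\pm''=-M_\pm,\qquad V_-(\infty)=A,\qquad V_+(\infty)=A-\zeta,\qquad \int_0^\infty yM_\pm\,dy=2\lambda^2V_\pm(\infty).\tag{5.2}$$
Also $\int_y^\infty M_-=2\lambda(p-1)$ and $\int_0^\infty M_-V_-=2\int_0^\infty(p-1)^2=2\int_0^\infty M_--4\lambda A$. Therefore
$$\int_0^\infty M_-(1+\alpha_-V_-)\,dy=b-4\alpha_-\lambda A.\tag{5.3}$$
We shall use the following consequences of (5.1) and (5.2):
$$0\le V_-\le\zeta,\qquad |V_+|\le\min(y/\lambda,2),\qquad y|V_\pm'|+|M_+|\le C\gamma,\qquad y\,p\,\gamma\le C\lambda\gamma,\tag{5.4}$$
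$$\|p\gamma\|_{L^2(\Omega)}^2\le C(1+b),\qquad \|p\gamma\|_{L^1(\Omega)}\le C\lambda(1+\zeta).\tag{5.5}$$
Since $e^{\zeta/2}\le(1+b)/\lambda$, we also have
$$\zeta\le2L+2\ln(1+b)\le CL(1+b)^{1/2}.\tag{5.6}$$
This last inequality is what makes the estimates uniform in $\zeta$. Finally, Proposition 8.1 shows that $n_\pm$ is comparable to $N_\pm$, and that
$$|m_\pm-M_\pm|\le C\lambda N_\pm\gamma,\qquad \delta\,(|m_\pm|+|M_\pm|)\le C\lambda N_\pm^{1/2}\gamma.\tag{5.7}$$

*Divergence-free completion.* Let $G$ be a smooth tangent field on $\Gamma$, and let $k(y)$ vanish for $y\ge2\delta_0$. Put
$$W[k,G]=J^{-1}\big\{k'(y)\,(I+y\nabla_\Gamma\nu)G-k(y)\,(\operatorname{div}_\Gamma G)\,\nu\big\}.$$
This is the Piola transform of the divergence-free field $(k'G,-k\operatorname{div}_\Gamma G)$ on $\Gamma\times(0,3\delta_0)$. Hence $\operatorname{div}W=0$ in $\Omega$, and
$$\int_\Omega W\cdot\nabla\eta=k(0)\int_\Gamma\eta\operatorname{div}_\Gamma G\,d\sigma,\qquad |W-k'G|\le C\big(y|k'|+|k|\big)\|G\|_{C^1}.\tag{5.8}$$

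*The approximate solution.* Let $H_-=H_b$ and $H_+=-h$. On $\Gamma$ set $g_\pm=\nabla_\Gamma H_\pm$ and $j_\pm=\partial_\nu H_\pm$, so that $j_+=0$. By Proposition 8.2, the derivatives of $H_\pm$ are bounded uniformly in $b$, and $\|g_-\|_{C^2}\le C/(1+b)$. By (5.4) and (5.6), the field
$$Y=V_-(y)g_-(Q)+V_+(y)g_+(Q)$$
and its tangential derivatives of order at most two are $O(L)$. Let
$$K(y)=\int_0^y(1-p^{-2})\,dt=2\lambda\Big(\frac1{p(y)}-\frac1{p(0)}\Big),$$
so that $0\le K\le\min(y,2\lambda)$. We define
$$\tilde\mu_+=H_+,\qquad \tilde\mu_-=H_--\chi Kj_-,\qquad \tilde u=-\sum_\pm W\Big[\chi\int_0^yV_\pm\,dt,\ g_\pm\Big].$$
The field $\tilde u$ vanishes on $\Gamma$, so its extension by zero belongs to $\mathcal V$.

**Theorem 5.1.** *We have $\|\mu_+-\tilde\mu_+\|_++\|\mu_--\tilde\mu_-\|_-\le C\lambda L$.*

Write $[Z]_\pm=(\int_\Omega|Z|^2/n_\pm)^{1/2}$, so that $|\int Z\cdot\nabla\eta|\le[Z]_\pm\|\eta\|_\pm$. We first isolate the main parts of the fluxes.

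**Lemma 5.2.** *We have*
$$m_\pm\nabla\tilde\mu_\pm=\chi M_\pm g_\pm+\chi(1-N_\pm^{-1})j_\pm\nu+\rho_\pm,\qquad m_\pm\tilde u=-\chi M_\pm Y+\tilde\rho_\pm,\tag{5.9}$$
*where*
$$[\rho_\pm]_\pm+[\tilde\rho_\pm]_\pm\le C\lambda L,\qquad \|\delta(1+\delta)^2\rho_\pm\|_{L^2}\le C\lambda^2,\qquad \|\delta\rho_\pm\|_{L^1}\le C\lambda^3L.$$

*Proof.* By definition,
$$\nabla\tilde\mu_\pm=\nabla H_\pm-\chi(1-N_\pm^{-1})j_\pm\nu+O(\min(\delta,\lambda)),\tag{5.10}$$
where the last term is supported in $\{\delta\le2\delta_0\}$ and is absent for the plus sign. Also $\nabla H_\pm=\chi(g_\pm+j_\pm\nu)+O(\delta)$. It follows that
$$\rho_\pm=\chi(m_\pm-M_\pm)(g_\pm+N_\pm^{-1}j_\pm\nu)+O(\delta|m_\pm|).$$
By (5.7) and the bound on $g_-$,
$$|\rho_\pm|\le C\lambda N_\pm^{1/2}\Big(1+\frac p{1+b}\Big)\gamma.$$
The three estimates for $\rho_\pm$ follow from (5.5), (5.6) and $\delta N_\pm^{1/2}\gamma\le C\lambda\gamma$.

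Next, (5.8) gives $\tilde u=-\chi Y+O(L\delta)$. Thus $\tilde\rho_\pm=-\chi(m_\pm-M_\pm)Y+O(L\delta|m_\pm|)$, and
$$[\tilde\rho_\pm]_\pm\le C\lambda\|\chi N_\pm^{1/2}\gamma Y\|_{L^2}+C\lambda L.$$
For the plus sign, the norm on the right is at most $CL$. For the minus sign we use $p|V_+|\le C$ and (5.5). They bound the norm by $C+C\zeta(1+b)^{-1/2}$, which is at most $CL$. ∎

*Proof of Theorem 5.1.* We check the hypotheses of Lemma 3.1 with $\varepsilon=C\lambda L$.

Begin with the ion equations. We have $n_\pm\nabla\tilde\mu_\pm=\nabla\tilde\mu_\pm+m_\pm\nabla\tilde\mu_\pm$, and the normal terms in (5.9) and (5.10) cancel. Since $\int\nabla H_\pm\cdot\nabla\eta=-\int_\Gamma j_\pm\eta$, we obtain
$$R_\pm(\eta)=-\int_\Gamma j_\pm\eta\,d\sigma+\int_\Omega\chi M_\pm(g_\pm+\alpha_\pm Y)\cdot\nabla\eta+O(\lambda L)\|\eta\|_\pm .$$
We apply Proposition 8.3 with the profiles $1$, $V_+/2$ and $V_-/(1+\zeta)$, noting that $(1+\zeta)\|g_-\|_{C^1}\le CL$. For the plus sign, $j_+=0$ and part (a) give $|R_+(\eta)|\le C\lambda L\|\eta\|_+$. For the minus sign, part (b) and (5.3) give
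$$\begin{aligned}R_-(\eta)={}&-\int_\Gamma\big(j_-+b\operatorname{div}_\Gamma g_-\big)\eta\,d\sigma+4\alpha_-\lambda A\int_\Gamma\eta\operatorname{div}_\Gamma g_-\,d\sigma\\&-\alpha_-\Big(\int_0^\infty M_-V_+\,dy\Big)\int_\Gamma\eta\operatorname{div}_\Gamma g_+\,d\sigma+O(\lambda L)\|\eta\|_-.\end{aligned}$$
The first integral vanishes by the boundary condition in (1.4). By (5.4) and (5.2), $|\int M_-V_+|\le2\lambda A$. Part (c) and (5.6) therefore bound the next two terms by
$$C\lambda\zeta(1+b)^{-1/2}\|\eta\|_-\le C\lambda L\|\eta\|_-.$$

We turn to the Stokes equation. Differentiating $W$ and using $y|V_\pm'|\le C$, we find
$$\nabla\tilde u=-\chi\,\partial_yY\otimes\nu+O(L).$$
Since $\tilde u$ has compact support and $\nabla v_D$ is constant, $\int\nabla\tilde u:\nabla v=\int\nabla\tilde u:\nabla\hat v$. Integrate by parts in $y$, using $\hat v=0$ on $\Gamma$. The terms in which the derivative falls on $\chi J$ are controlled by (2.1), because $|\partial_yY|\le C\gamma/y$. With (5.2), we get
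$$\lambda^2\int\nabla\tilde u:\nabla v=-\frac12\sum_\pm\int_\Omega\chi M_\pm g_\pm\cdot\hat v+O(\lambda^2L)\|\nabla v\|_{L^2}.$$
This cancels the tangential terms of $\frac12\sum_\pm\int m_\pm\nabla\tilde\mu_\pm\cdot\hat v$ in (5.9). By (2.1) and Lemma 5.2, the terms $\rho_\pm$ contribute $O(\lambda^2)\|\nabla v\|_{L^2}$.

The remaining normal term is a pressure gradient up to a small error. Indeed, $K-K(\infty)=-2\lambda(1-p^{-1})=O(\lambda\gamma)$, so
$$\chi(1-N_-^{-1})j_-\nu=\nabla\big\{\chi\,(K-K(\infty))\,j_-\big\}+O(\lambda\gamma).$$
The gradient is orthogonal to $\hat v$, and by (2.1) the error contributes $O(\lambda^{5/2})\|\nabla v\|_{L^2}$. Thus $|S(v)|\le C\lambda^2L\|\nabla v\|_{L^2}$. ∎

## 6 Highly charged particles, part II

We now insert the approximate solution in (3.3). As $\Gamma$ is smooth, so are $w$ and $\tau$, and throughout $\Omega$,
$$\hat w=\chi\,y\,\tau+O(\delta^2),\qquad |\hat w|\le C\delta.\tag{6.1}$$

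The motion $\mathcal S_bE$ is characterized by
$$F(\mathcal S_bE)=-\int_\Gamma\tau\cdot\nabla_\Gamma H_b\,d\sigma\qquad\text{for all }F.\tag{6.2}$$
To see this, apply Green's identity to $w$ and to the Stokes flow with boundary values $\mathcal S_bE-\nabla_\Gamma H_b$. The latter exerts no force or torque, so $\int_\Gamma(\tau-q\nu)\cdot(\mathcal S_bE-\nabla_\Gamma H_b)\,d\sigma=0$, and (2.3) gives (6.2). Since $H_0=h$, we see from (2.3) that $\mathcal S_0E=E$.

**Lemma 6.1.** *For $\eta\in\dot H^1(\Omega)$,*
$$\Big|\int_\Omega m_\pm\hat w\cdot\nabla\eta\Big|\le C\lambda^2L\,\|\eta\|_\pm.$$

*Proof.* By (6.1), (5.7) and (5.4),
$$m_\pm\hat w=\chi\,yM_\pm\tau+O(\lambda^2N_\pm^{1/2}\gamma).$$
The error contributes $O(\lambda^{5/2})\|\eta\|_\pm$. To the main term we apply Proposition 8.3 with $B=y/\lambda$ and $G=\lambda\tau$. For the plus sign, part (a) gives $C\lambda^2\|\eta\|_+$. For the minus sign, parts (b) and (c), together with (5.2), give
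$$C\big\{\lambda^{5/2}+\lambda^2A(1+b)^{-1/2}\big\}\|\eta\|_-.$$
Now use $A\le\zeta$ and (5.6). ∎

*Proof of Theorem 1.2.* The case $\zeta=0$ is trivial. For $\zeta>0$, formula (3.3), Theorem 5.1 and Lemma 6.1 yield
$$F(u_D)=-\frac1{2\lambda^2}\sum_\pm\int_\Omega m_\pm\nabla\tilde\mu_\pm\cdot\hat w+O(\lambda L^2).$$
Substitute (5.9). By Lemma 5.2, the terms $\rho_\pm$ contribute $O(\lambda L)$. The normal term contributes $O(\lambda)$, since $\hat w\cdot\nu=O(\delta^2)$ and $1-N_-^{-1}\le C\gamma$.

In the tangential terms we replace $\hat w$ by $y\tau$, and $\chi$ and $J$ by $1$. Since $y^2|M_\pm|\le C\lambda^2\gamma$, this also costs $O(\lambda)$. By (5.2),
$$\begin{aligned}F(u_D)&=-\sum_\pm V_\pm(\infty)\int_\Gamma g_\pm\cdot\tau\,d\sigma+O(\lambda L^2)\\&=-A\int_\Gamma\tau\cdot\nabla_\Gamma H_b\,d\sigma-(\zeta-A)\int_\Gamma\tau\cdot\nabla_\Gamma h\,d\sigma+O(\lambda L^2).\end{aligned}$$
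By (6.2) and (2.3), the right side is $F\big(A\mathcal S_bE+(\zeta-A)E\big)+O(\lambda L^2)$. The constants are uniform over $F$ of norm one, so (1.5) follows. ∎

## 7 The mobility maximum

By (6.2) and Proposition 8.2,
$$\mathcal S_0E=E,\qquad |\mathcal S_bE|\le\frac C{1+b},\qquad |\mathcal S_bE-\mathcal S_{b'}E|\le C|b-b'|.\tag{7.1}$$
We put $\mathcal S_\infty E=0$ and $s(E)=\sup_{b\ge0}|\mathcal S_bE|$. Thus $1\le s(E)<\infty$.

**Theorem 7.1.** *Under the hypotheses of Theorem 1.2, with $|E|=1$, the following hold.*

*(i) Suppose that $\lambda\to0$, that $\zeta=\zeta(\lambda)\ge1$, and that $b\to b_0\in[0,\infty]$. Then $u_D/\zeta\to\mathcal S_{b_0}E$. In particular, $u_D/\zeta\to E$ if $\lambda e^{\zeta/2}\to0$, and $u_D/\zeta\to0$ if $\lambda e^{\zeta/2}\to\infty$.*

*(ii) As $\lambda\to0$, $\ \sup_{\zeta\ge0}|u_D|=(2s(E)+o(1))\,|\ln\lambda|$.*

*(iii) For each $\lambda<\lambda_0$, $\ \limsup_{\zeta\to\infty}|u_D-(2\ln2)E|\le C\lambda|\ln\lambda|^2$.*

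*Proof.* We have $0\le\zeta-A\le2\ln2$, and $\zeta-A\to2\ln2$ as $\zeta\to\infty$. By (1.5),
$$u_D=\zeta E-A(E-\mathcal S_bE)+O(\lambda L^2).$$
If $b_0=0$, part (i) follows from (7.1) and $A\le\zeta$. If $b_0>0$, then $\zeta\to\infty$ and $A/\zeta\to1$, and it follows again.

For (ii), note that $|u_D|=A|\mathcal S_bE|+O(1)$. By (5.6) and (7.1), this is at most $2s(E)L+C$. Conversely, fixing any $b>0$ in (1.3) gives $A=2L+O(1)$. The lower bound follows by taking the supremum over $b>0$.

For (iii), observe that $A|\mathcal S_bE|\le C\zeta/(1+b)$, which tends to zero as $\zeta\to\infty$ with $\lambda$ fixed. ∎

For small $\lambda$, therefore, $|u_D|$ vanishes at $\zeta=0$, exceeds $|\ln\lambda|$ at some $\zeta$, and is less than $2$ for all large $\zeta$. The non-monotonicity found numerically for the ball in [16] thus occurs for every smooth shape.

**Remark 7.2.** For the unit ball,
$$H_b=\Big(1+\frac{1-2b}{2(1+b)|x|^3}\Big)E\cdot x,$$
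so $H_b=h/(1+b)$ on $\Gamma$. Hence $\mathcal S_bE=E/(1+b)$ and $s(E)=1$. This gives (1.6). It also shows that, for a ball and $\zeta\ge1$, we have $u_D/\zeta\to E$ if and only if $\lambda e^{\zeta/2}\to0$.

**Remark 7.3.** Theorem 1.1 requires $\zeta$ to be fixed and gives no rate. We have not proved Theorem 1.2 for Lipschitz particles. Both theorems concern the linear response (1.2), which defines the mobility, and say nothing about strong fields.

## 8 Estimates in the double layer

This section proves the three propositions used above. The notation is that of Section 5.

**Proposition 8.1.** *Uniformly in $\zeta>0$, we have $|\psi-2\ln p(\delta)|\le C\lambda\gamma$ in $\Omega$. Consequently $n_\pm$ is comparable to $N_\pm$, and (5.7) holds.*

*Proof.* Let $\Phi=2\ln p$. Then $\lambda\Phi'=-2\sinh(\Phi/2)$ and $\lambda^2\Phi''=\sinh\Phi$. By (5.1),
$$\Phi(y)\le C(\lambda/y)\gamma,\qquad y|\Phi'(y)|\le C\gamma.$$
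Choose a smooth function $d$ on $\overline\Omega$ that equals $\delta$ on $\{\delta\le\delta_0\}$, is comparable to $\delta$ everywhere, and satisfies $|\nabla d|+|\Delta d|\le C$. Since $2\sinh(\Phi/2)\le\sinh\Phi$, for $a>0$ we have
$$\big|\lambda^2\Delta[\Phi(ad)]-a^2|\nabla d|^2\sinh\Phi(ad)\big|\le Ca\lambda\sinh\Phi(ad).\tag{8.1}$$
For a small fixed $a$, the function $\Phi(ad)$ is therefore a supersolution of (1.1). Thus $0\le\psi\le\Phi(c\delta)$. This proves the estimate where $\delta\ge\delta_0$, since there both $\psi$ and $\Phi(\delta)$ are at most $C\lambda\gamma$.

On $\{\delta<\delta_0\}$ we have $|\nabla d|=1$. By (8.1), if $C_1$ is large, then $\Phi((1-C_1\lambda)\delta)$ is a supersolution and $\Phi((1+C_1\lambda)\delta)$ is a subsolution. These functions equal $\zeta$ on $\Gamma$. On $\{\delta=\delta_0\}$, they and $\psi$ are at most $Ce^{-c/\lambda}$. The comparison principle gives
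$$\Phi((1+C_1\lambda)\delta)-Ce^{-c/\lambda}\le\psi\le\Phi((1-C_1\lambda)\delta)+Ce^{-c/\lambda}.$$
The bound on $y\Phi'$ completes the proof of the estimate.

Exponentiating gives the comparability and the first inequality in (5.7). The second follows from the first, from (5.1) and (5.4), and from the identity $|M_\pm|=N_\pm^{1/2}(p-p^{-1})$. ∎

**Proposition 8.2.** *For $b\ge0$, problem (1.4) has a unique smooth solution. For every $l\ge0$,*
$$\|\nabla H_b\|_{C^l(\overline\Omega)}+(1+b)\|\nabla_\Gamma H_b\|_{C^l(\Gamma)}\le C_l,\qquad \|H_b-H_{b'}\|_{H^{1/2}(\Gamma)}\le C|b-b'|.$$

*Proof.* Let $\Lambda\phi=-\partial_\nu v$, where $v$ is the decaying harmonic extension of $\phi$ to $\Omega$. The operator $\Lambda$ is an elliptic pseudodifferential operator of order one with positive principal symbol, and $\langle\Lambda\phi,\phi\rangle\ge c\|\phi\|_{H^{1/2}}^2$. Problem (1.4) is equivalent to
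$$(\Lambda-b\Delta_\Gamma)\phi_b=\Lambda(E\cdot x)+E\cdot\nu,\qquad \phi_b=H_b|_\Gamma.$$
This equation has a unique smooth solution, and pairing with $\phi_b$ gives $\|\phi_b\|_{H^{1/2}}\le C$.

Now pair the equation with $(1-\Delta_\Gamma)^l\phi_b$. The term containing $b$ is nonnegative, so Gårding's inequality gives $\|\phi_b\|_{H^{l+1/2}}\le C_l$ independently of $b$. This bounds the derivatives of $H_b$. The equation then bounds $b\Delta_\Gamma\phi_b$ in every Sobolev norm, and hence $b\nabla_\Gamma\phi_b$ as well.

The last estimate follows by pairing the identity $(\Lambda-b\Delta_\Gamma)(\phi_b-\phi_{b'})=(b-b')\Delta_\Gamma\phi_{b'}$ with $\phi_b-\phi_{b'}$. ∎

**Proposition 8.3.** *Let $B$ be continuous on $[0,\infty)$ with $|B(y)|\le1+y/\lambda$. Let $G$ be a smooth tangent field on $\Gamma$, and let $\eta\in\dot H^1(\Omega)$. Then:*

*(a)* $\displaystyle\Big|\int_\Omega\chi M_+B\,G\cdot\nabla\eta\Big|\le C\lambda\|G\|_{C^1}\|\eta\|_+$.

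*(b)* $\displaystyle\Big|\int_\Omega\chi M_-B\,G\cdot\nabla\eta+\Big(\int_0^\infty M_-B\,dy\Big)\int_\Gamma\eta\operatorname{div}_\Gamma G\,d\sigma\Big|\le C\lambda^{3/2}\|G\|_{C^1}\|\eta\|_-$.

*(c)* $\displaystyle\Big|\int_\Gamma\eta\operatorname{div}_\Gamma G\,d\sigma\Big|\le C(1+b)^{-1/2}\|G\|_{C^1}\|\eta\|_-$.

*Proof.* We may assume that $\|G\|_{C^1}=1$.

For (a), take $k=\chi\int_0^yM_+B\,dt$. Then $k(0)=0$, so $W[k,G]$ is orthogonal to $\nabla\eta$. Since $|M_+B|\le C\gamma$, (5.8) gives
$$|\chi M_+BG-W[k,G]|\le C\min(y,\lambda),$$
and the difference is supported in $\{\delta\le2\delta_0\}$. As $n_+^{-1/2}\le Cp\le C(1+\lambda/y)$, its $[\,\cdot\,]_+$ norm is at most $C\lambda$.

For (b), take $k=-\chi\int_y^\infty M_-B\,dt$, so that $k(0)=-\int_0^\infty M_-B$. From $\int_y^\infty M_-=2\lambda(p-1)$ and (5.1) we get
$$\int_y^\infty M_-|B|\,dt+yM_-|B|\le C\lambda p\gamma.$$
By (5.8), $|\chi M_-BG-W[k,G]|\le C\lambda p\gamma$. As $n_-^{-1/2}\le C/p$, the $[\,\cdot\,]_-$ norm of this difference is at most $C\lambda^{3/2}$. The first formula in (5.8) now gives (b).

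When $b\le1$, part (c) follows from the trace inequality, because $n_-\ge1$. When $b>1$, use (b) with $B=1$. We have $\int_0^\infty M_-\,dy=b/(1+2\alpha_-)$ and $[\chi M_-G]_-^2\le C\int_0^\infty M_-\,dy\le Cb$. Hence
$$b\,\Big|\int_\Gamma\eta\operatorname{div}_\Gamma G\,d\sigma\Big|\le C\,b^{1/2}\|\eta\|_-,$$
which is (c). ∎
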